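\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\half}{\tfrac12}
\newcommand{\nm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\title{Exact motion of spinning photons and massive particles\\
in Robertson-Walker cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Souriau-Saturnini equations for a spinning photon are solved in closed form in Robertson-Walker spacetimes, for arbitrary spatial curvature, scale factor, spin and wavelength. The motion is a composition of two commuting flows, the geodesic flow of space and a screw motion. Particles of any mass and spin orientation are treated by two quadratures. The exact solution corrects the perturbative birefringence at leading order: its amplitude scales with the square root of the ratio of the energy densities at emission and reception, instead of $1+z$. The solution also shows how far the photon can outrun the light cone. Its comoving lead stays of the order of a wavelength at all times in closed universes, and in flat ones whose deceleration parameter is at most $1$. The value $1$ is sharp, and the lead is unbounded in an open dust universe.
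\end{abstract}

\section{Introduction}

A circularly polarized beam is displaced sideways on reflection, by about a wavelength and in a direction set by its helicity. This effect, due to Fedorov and Imbert \cite{Fed,Imb}, raises the question whether a gravitational field can separate the two helicities as well. One classical model for it starts from the Mathisson-Papapetrou-Dixon (MPD) equations \cite{Mat,Pap,Dix} with the Tulczyjew condition \cite{Tul}. Its massless version was obtained by Souriau \cite{Sou} and Saturnini \cite{Sat}.

Duval and Sch\"ucker \cite{DS} applied this model to flat Robertson-Walker universes. They integrated it numerically for the standard cosmological model, and to first order in the wavelength for more general scale factors. Their photon winds on a helix close to a null geodesic. Its velocity is spacelike, but they concluded that it cannot carry a superluminal signal over more than a few wavelengths; see also \cite{Proc}. Duval, Pasquet, Sch\"ucker and Tilquin \cite{DPST} extended the conservation laws and the first-order computation to curved space. To our knowledge these are the best results available. They come without error estimates, and they require a modified deceleration parameter $Q$ to avoid the value $-1$.

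For massive particles, Harte \cite{Har} used the Killing charges of flat Robertson-Walker spacetimes to study momentum and spin, and Obukhov and Puetzfeld \cite{OP} integrated the motion in de Sitter spacetime. Zalaquett, Hojman and Asenjo \cite{ZHA} treated all three signs of the curvature, for planar motion with the spin normal to the plane.

A different description of polarized light is derived from Maxwell's equations \cite{FS,Oan20,HO}. It has recently been shown to be integrable, and has been solved, in a class of type D spacetimes \cite{AGO,Oan26}. Those results hold to first order in the wavelength and use another supplementary condition. We return to this description only for a comparison.

Our purpose is to solve the Robertson-Walker problem with no approximation and no restriction on the initial data, and then to re-examine birefringence and causality.

Section \ref{GR} recalls the model. Section \ref{RW} writes it in a Robertson-Walker background and encodes the six Noether charges in one Killing field of space. Section \ref{Exact} contains the main result, Equation (\ref{main}), with its coordinate form and its extension to massive particles. Section \ref{Cons} derives the offset between the two helicities and the lead over the light cone. The longer computations are in Appendix \ref{App}.

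\section{Spinning particles in general relativity}\label{GR}

We adopt the conventions of \cite{DS}. The signature is $(-,-,-,+)$, a bar turns a vector into a covector, and the spin tensor is a skewsymmetric linear map $S=({S^\mu}_\nu)$. We put ${R(S)^\mu}_\nu={R^\mu}_{\nu\alpha\beta}S^{\alpha\beta}$. Along a worldline $X(\tau)$ with tangent $V$ and future pointing momentum $P$, the MPD equations are
\begin{equation}
\nabla_VP=-\half R(S)V,\qquad \nabla_VS=P\overline V-V\overline P.
\label{MPD}
\end{equation}
A particle of mass $m\ge0$ and scalar spin $s\neq0$ obeys the constraints
\begin{equation}
SP=0,\qquad P^2=m^2,\qquad -\half\Tr(S^2)=s^2.
\label{constraints}
\end{equation}
Its velocity is proportional to
\begin{equation}
U=\nu P-\half SR(S)P,\qquad \nu=m^2+\tfrac14\Tr(SR(S)).
\label{U}
\end{equation}
For $\nu\neq0$ this follows from (\ref{MPD}) and (\ref{constraints}); see the appendix of \cite{DS}. The Souriau-Saturnini equations are the case $m=0$, $V=U/\nu$, and photons have $s=\pm\hbar$.

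We take (\ref{MPD})--(\ref{U}) as the definition of the model. The choice $V=U$ preserves the constraints even where $\nu=0$ (Appendix \ref{App}, step 1). We therefore need no hypothesis on $\nu$: the solutions below continue smoothly through its zeros, if there are any.

\section{Spinning particles in Robertson-Walker backgrounds}\label{RW}

Let $(\Sigma,\gamma)$ be the complete, simply connected, oriented $3$-space of constant curvature $K$. The spacetime metric is $dt^2-a(t)^2\gamma$, with $a$ smooth and positive. The subscript $e$ refers to the time of emission. We set
\begin{equation}
\eta(t)=\int_{t_e}^t\frac{dt'}{a(t')},\qquad h=\frac{da}{dt}.
\end{equation}
A dot denotes $d/d\eta$. On vectors tangent to $\Sigma$ it denotes the covariant derivative of $\gamma$ along the comoving trajectory $x(\eta)$. Norms, scalar products and vector products are those of $\gamma$, and $j(\bs)$ is the map $\bw\mapsto\bs\times\bw$. We write $\sn_K$ and $\cn_K$ for the solutions of $y''+Ky=0$ with $(y,y')(0)=(0,1)$ and $(1,0)$ respectively. The index is omitted when it is the curvature of $\Sigma$.

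\subsection{The equations of motion}

In an orthonormal frame of the comoving observers,
\begin{equation}
P=\frac1a\begin{pmatrix}\bk\\ \cE\end{pmatrix},\qquad
S=\begin{pmatrix}j(\bs)&-\bd\\-\bd^T&0\end{pmatrix},
\label{PS}
\end{equation}
where $\bs$ is the spin vector. The constraints (\ref{constraints}) become
\begin{equation}
\cE\,\bd=\bs\times\bk,\qquad \cE^2=\nm\bk^2+m^2a^2,\qquad \nm\bs^2=s^2+\nm\bd^2.
\label{con3}
\end{equation}
Let us define
\begin{equation}
\bpi=\bk+h\,\bd,\quad C=\bs\cdot\bk,\quad \mu=m^2a^2+s^2(K+h^2),\quad W=K+h^2-\dot h.
\label{defs}
\end{equation}
With $\bv=\dot x$, Equations (\ref{MPD}) and (\ref{U}) give
\begin{align}
\dot\bs&=\bpi\times\bv,\qquad\quad \dot\bpi=K\,\bs\times\bv,\label{transport}\\
\dot\bk&=h(\bk-\cE\bv)+(K+h^2)\,\bs\times\bv-\dot h\,\bd,\label{dk}\\
\mu\,\cE\,\bv&=(\mu-s^2W)\,\bk+WC\,\bs.\label{v}
\end{align}
These are derived in steps 2 and 3 of Appendix \ref{App}. Our only hypothesis is that
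\begin{equation}
\mu\neq0
\label{hyp}
\end{equation}
on the time interval considered. It says that $U$ has a non-zero time component. For photons it reads $K+h^2\ne0$, which by Friedman's equation means that the total energy density does not vanish.

\subsection{Conservation laws}

There is a unique Killing field $\bJ$ of $\Sigma$ with $\bJ(x_e)=\bs_e$ and $\nabla\bJ(x_e)=j(\bpi_e)$. Define the field $\bPi$ by $\nabla\bJ=j(\bPi)$. The usual identity for the second derivative of a Killing field then gives, for every vector $\bw$,
\begin{equation}
\nabla_\bw\bJ=\bPi\times\bw,\qquad \nabla_\bw\bPi=K\,\bJ\times\bw.
\label{Killing}
\end{equation}
Hence $\bPi$ is also a Killing field, and $[\bJ,\bPi]=K\bJ\times\bJ-\bPi\times\bPi=0$. Along the trajectory, (\ref{Killing}) and (\ref{transport}) are the same linear system with the same initial values. Therefore
\begin{equation}
\bs(t)=\bJ(x(t)),\qquad \bpi(t)=\bPi(x(t)).
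\label{sJ}
\end{equation}
This is a geometric form of the six Noether laws of \cite{DS,DPST}. The vector $\bJ(x)$ is the conserved total angular momentum about the point $x$.

The momentum follows by inverting $\bpi=[\mathbf 1+j(h\bs/\cE)]\,\bk$, as was done in \cite{DS} for $K=m=0$:
\begin{equation}
\bk=\frac{\cE^2\,\bpi-h\cE\,\bs\times\bpi+h^2C\,\bs}{\cE^2+h^2\nm\bs^2}.
\label{k}
\end{equation}

By (\ref{transport}), both $C=\bs\cdot\bpi$ and $I=\nm\bpi^2+K\nm\bs^2$ are constant. From (\ref{con3}) we get
\[
m^2a^2\nm\bd^2=s^2\nm\bk^2-C^2,\qquad I=\nm\bk^2+(K+h^2)\nm\bd^2+Ks^2.
\]
Eliminating $\nm\bk$ shows that $\mu\nm\bd^2=s^2I-Ks^4-C^2$ is constant. Thus
\begin{equation}
\nm\bs^2=s^2+\frac{\mu_e}{\mu}\,\nm{\bd_e}^2,\qquad
s^2\cE^2=C^2+m^2a^2\nm\bs^2.
\label{scalars}
\end{equation}
For $m=0$, the constancy of $\mu\nm\bd^2$ is the law for the transverse spin found in \cite{DS,DPST}. For $C=0$ it is the first integral found in \cite{ZHA}.

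On any compact time interval where (\ref{hyp}) holds, (\ref{scalars}) bounds $\bs$, $\bk$, $\cE$ and $1/\cE$, and then (\ref{v}) bounds $\bv$. So \emph{every solution exists for as long as $\mu\ne0$}. The hypothesis cannot be weakened, since $\nm\bs$ diverges at a zero of $\mu$ unless $\bd_e=0$.

If $\bd_e=0$, then $\bd$ vanishes identically and $\bk=C\bs/s^2$. It follows that $\bv=\bk/\cE$ and $\dot\bk=0$, so the worldline is a geodesic. From now on $\bd_e\neq0$.

\section{Exact solutions}\label{Exact}

\subsection{Photons}

Let $m=0$. By (\ref{scalars}), $\cE$ is constant, and we fix the sign of $s$ by $C=s\cE$. Put $\bn=\bk/\cE$, so that $\nm\bn=1$ and $\bd=\bs\times\bn$. The modified deceleration parameter of \cite{DPST} is
\begin{equation}
Q=-\frac{\dot h}{K+h^2}.
\end{equation}
Equation (\ref{v}) reduces to $\bv=-Q\,\bn+(1+Q)\,\bs/s$. Then $\bs\times\bv=-Q\,\bd$, so the last two terms of (\ref{dk}) cancel and
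\[
\dot\bn=h(\bn-\bv)=(1+Q)\,h\,(\bn-\bs/s).
\]
On the other hand $\bpi\times\bn=h(s\bn-\bs)$. Using (\ref{sJ}) we obtain a closed system on the unit tangent bundle of $\Sigma$:
\begin{equation}
\begin{pmatrix}\dot x\\ \dot\bn\end{pmatrix}
=-Q\begin{pmatrix}\bn\\0\end{pmatrix}
+(1+Q)\,\frac1s\begin{pmatrix}\bJ(x)\\ \nabla_\bn\bJ\end{pmatrix}.
\label{split}
\end{equation}
The first vector field on the right generates the geodesic flow. The second generates the action on unit vectors of the isometries $\Phi_\sigma=\exp(\sigma\bJ/s)$. Isometries send geodesics to geodesics, so the two flows commute. Since $Q$ depends on time only, (\ref{split}) is solved by running each flow for the integral of its coefficient. These integrals are $-\xi$ and $\sigma$, where
\begin{equation}
\xi=\int_0^\eta Q\,d\eta=\int_{h}^{h_e}\frac{dy}{K+y^2},\qquad \sigma=\eta+\xi.
\label{xisigma}
\end{equation}
This proves our main result.

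\medskip
\emph{Let $c$ be the unit speed geodesic of $\Sigma$ that leaves $x_e$ in the direction $\bn_e$. For every $K$, every scale factor and all initial data, the solution of the Souriau-Saturnini equations is}
\begin{equation}
\boxed{\;x(t)=\Phi_{\sigma}\big(c(-\xi)\big),\qquad
\bk(t)=\cE\;d\Phi_\sigma\big(c'(-\xi)\big),\qquad
\bs(t)=\bJ(x(t)),\;}
\label{main}
\end{equation}
\emph{on the whole time interval around $t_e$ where $K+h^2\neq0$.}
\medskip

The function $\xi$ is elementary in $h$; for instance $\xi=1/h-1/h_e$ if $K=0$. The only integral left is the conformal time $\eta$, which is needed already for a null geodesic. No condition on $1+Q$ is required. In de Sitter spacetime $Q=-1$ and $\sigma=0$, so the photon follows the null geodesic $c(\eta)$ whatever its spin vector.

\subsection{The trajectory in coordinates}

Represent $\Sigma$ as the connected component of $x_0^2+K(x_1^2+x_2^2+x_3^2)=1$ in $\mathbb R^4$ that contains $x_e=(1,0,0,0)$. Choose the axes so that $\bn_e=(1,0,0)$ and $\bs_e=(s,s_e^\perp,0)$ with $s_e^\perp>0$, and put
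\begin{equation}
\omega=\frac\cE s,\qquad \beta=\frac{s_e^\perp}{s},\qquad \epsilon=\frac\beta\omega=\frac{s_e^\perp}{\cE}.
\end{equation}
Then $\bpi_e=s\,(\omega,0,-h_e\beta)$. Killing fields are linear in these coordinates, and (\ref{main}) reads
\begin{equation}
x=e^{\sigma M}\begin{pmatrix}\cn\xi\\-\sn\xi\\0\\0\end{pmatrix},\qquad
M=\begin{pmatrix}0&-K&-K\beta&0\\1&0&h_e\beta&0\\ \beta&-h_e\beta&0&-\omega\\0&0&\omega&0\end{pmatrix}.
\label{matrix}
\end{equation}
With $\kappa=\beta^2(K+h_e^2)$ and $b=K+\kappa+\omega^2$, the characteristic polynomial of $M$ is
\begin{equation}
y^4+b\,y^2+K\omega^2=(y^2+\Omega^2)(y^2+\tilde K).
\label{char}
\end{equation}
Here $\Omega$ has the sign of $s$, and
\begin{equation}
\Omega^2=\half\Big(b+\sqrt{b^2-4K\omega^2}\Big),\qquad \tilde K=\frac{K\omega^2}{\Omega^2}.
\label{Omega}
\end{equation}
The discriminant is clearly positive if $K<0$. If $K\ge0$ then $\kappa>0$, and it equals $(K+\kappa-\omega^2)^2+4\kappa\omega^2>0$. In both cases $\Omega^2>\max(0,\tilde K)$. Define
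\begin{equation}
f_0(\sigma)=\frac{\sn_{\tilde K}\sigma-\Omega^{-1}\sin\Omega\sigma}{\Omega^2-\tilde K},\qquad f_i=\frac{d^if_0}{d\sigma^i}.
\end{equation}
We have $f_4+bf_2+K\omega^2f_0=0$ and $(f_0,f_1,f_2,f_3)(0)=(0,0,0,1)$. Therefore
\begin{equation}
e^{\sigma M}=f_0M^3+f_1M^2+(f_2+bf_0)M+(f_3+bf_1)\mathbf 1,
\label{expM}
\end{equation}
because, by Cayley-Hamilton, the right-hand side solves $dY/d\sigma=MY$ with $Y(0)=\mathbf 1$.

The transverse coordinates take a short form in terms of
\begin{equation}
\zeta=\sqrt{\frac{K+h_e^2}{K+h^2}}.
\label{zeta}
\end{equation}
As functions of $\xi$ we have $d\zeta/d\xi=h\zeta$ and $d(h\zeta)/d\xi=-K\zeta$, whence
\begin{equation}
\zeta=\cn\xi+h_e\sn\xi,\qquad h\zeta=h_e\cn\xi-K\sn\xi.
\label{zetaxi}
\end{equation}
The last components of $M^ic(-\xi)$ for $i=0,1,2,3$ are thus $0$, $0$, $\omega\beta\zeta$ and $-\omega\beta h\zeta$. The last row of $M$ also gives $\omega x_2=\partial x_3/\partial\sigma$ at fixed $\xi$. We conclude that
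\begin{equation}
x_2=\beta\zeta\,\big(f_2-hf_1\big)(\sigma),\qquad
x_3=\omega\beta\zeta\,\big(f_1-hf_0\big)(\sigma).
\label{x23}
\end{equation}

\subsection{Photons in flat backgrounds}

Let $K=0$ and $h>0$. The field $\bPi$ is now a constant vector, and $\Omega=\nm\bPi/s$. Since $\bn\cdot\bPi=\cE$, the momentum makes a fixed angle $\alpha$ with $\bPi$, given by $\tan\alpha=h_e\epsilon$. The isometry $\Phi_\sigma$ is a rotation by $\Omega\sigma$ about an axis parallel to $\bPi$, combined with a translation by $\sigma\cos\alpha$ along it. At distance $r$ from this axis, $\nm\bJ^2=s^2\cos^2\alpha+\nm\bPi^2r^2$. By (\ref{main}) and (\ref{scalars}), the photon's progress along the axis and its distance from the axis are exactly
\begin{equation}
x_\parallel=(\sigma-\xi)\cos\alpha=\eta\cos\alpha,\qquad
r=\sin\alpha\,\sqrt{h^{-2}+\Omega^{-2}}.
\label{flat}
\end{equation}
Whatever the expansion history, the photon advances along the axis at the constant speed $\cos\alpha<1$.

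\subsection{Particles of arbitrary mass}

Let $m\ge0$. The quantities $\cE$ and $\nm\bs$ are known functions of time by (\ref{scalars}), and so is $G=\cE^2+h^2\nm\bs^2$. Inserting (\ref{k}) in (\ref{v}) shows that $\bv-\dot A\,\bpi-\dot B\,\bs$ is parallel to $\bs\times\bpi$, where
\begin{equation}
A=\int_0^\eta\frac{(\mu-s^2W)\,\cE}{\mu\,G}\,d\eta,\qquad
B=\int_0^\eta\frac{C}{\mu\,\cE}\left[W+\frac{(\mu-s^2W)\,h^2}{G}\right]d\eta.
\label{AB}
\end{equation}
The vector $\bs\times\bpi$ never vanishes, for otherwise (\ref{k}) would give $\bd=0$.

\medskip
\emph{Let $c_\perp$ be the unit speed geodesic that leaves $x_e$ in the direction of $\bs_e\times\bpi_e$. For every mass and every orientation of the spin, and as long as $\mu\ne0$,}
\begin{equation}
x(t)=\exp(A\,\bPi+B\,\bJ)\,\big(c_\perp(l)\big),
\label{massive}
\end{equation}
\emph{where $l(t)$ is the continuous solution, with $l(t_e)=0$, of}
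\begin{equation}
\nm{\bs_e}^2\cn^2l+2\nm{\bs_e\times\bpi_e}\cn l\,\sn l+\nm{\bpi_e}^2\sn^2l=s^2+\frac{\mu_e}{\mu}\nm{\bd_e}^2.
\label{radial}
\end{equation}
\emph{Spin and momentum are given by (\ref{sJ}) and (\ref{k}).}
\medskip

The proof is step 4 of Appendix \ref{App}. Equation (\ref{radial}) is elementary: it is quadratic in $l$ if $K=0$, and affine in $\cn2l$ and $\sn2l$ otherwise. The planar motions of \cite{ZHA} have $C=0$, hence $B=0$.

\section{Birefringence and causality}\label{Cons}

In this section $m=0$.

\subsection{Short wavelengths}

Let $|\omega|\to\infty$ with $K$, $h_e$ and $\beta$ fixed. Step 5 of Appendix \ref{App} shows that
\begin{equation}
\begin{pmatrix}x_0\\x_1\\x_2\\x_3\end{pmatrix}
=\begin{pmatrix}\cn\eta\\ \sn\eta\\ \epsilon\,\zeta\sin\omega\sigma\\
\epsilon\,[\cn\eta-h_e\sn\eta-\zeta\cos\omega\sigma]\end{pmatrix}+O(\omega^{-2}).
\label{first}
\end{equation}
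The remainder is uniform for $(\eta,\xi)$ in a bounded set, and does not otherwise depend on the scale factor.

For $K=0$, the center and the phase of this helix agree with Section 5 of \cite{DS}. The comoving radius does not. It is found there to be the constant $\epsilon$, whereas \emph{the radius is $\epsilon\zeta$}, that is $\epsilon h_e/h$. The difference comes from the terms $-(a''/a')\,x^2$ and $-(a''/a')\,x^3$, in the notation of \cite{DS}, which are discarded from the transverse equations. They are smaller than the rotation terms by a factor of order $1/\omega$, but they act during a number of turns of order $\omega$. The factor $\zeta$ is also absent from Equation (3.17) of \cite{DPST}.

The conservation laws of \cite{DS} give an independent check. Conservation of angular momentum makes the radius equal, at leading order, to the transverse spin divided by $\cE$. The transverse spin is $s_e^\perp h_e/h$.

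\subsection{The offset between the two helicities}

Consider two photons with the same initial position, momentum and transverse spin, and with opposite $s$. Changing the sign of $s$ changes those of $\omega$ and $\beta$, which conjugates $M$ by the reflection $x_2\mapsto-x_2$. The two trajectories are therefore exact mirror images. Their comoving distance $\Delta$ at equal times satisfies $\sn(\Delta/2)=|x_2|$, that is
\begin{equation}
\sn\frac\Delta2=\frac{|\beta|\,\zeta}{\Omega^2-\tilde K}\,
\Big|\,\Omega\sin\Omega\sigma+h\cos\Omega\sigma-h\cn_{\tilde K}\sigma-\tilde K\sn_{\tilde K}\sigma\Big|.
\label{offset}
\end{equation}

Take $s_e^\perp=|s|=\hbar$ as in \cite{DS}. Then $\epsilon=\lambda_e/(2\pi a_e)$, where $\lambda_e$ is the emitted wavelength. By Friedman's equation, $(K+h^2)/a^2$ is proportional to the total energy density $\rho$, cosmological constant included. The physical offset is therefore
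\begin{equation}
a\,\Delta=\frac{\lambda_e}{\pi}\,\sqrt{\frac{\rho_e}{\rho}}\;|\sin\omega\sigma|+O(\omega^{-2}).
\label{amplitude}
\end{equation}
The factor $\sqrt{\rho_e/\rho}$ replaces the factor $1+z$ of \cite{DS}. In flat space it is the ratio of the Hubble rates at emission and reception. For the matter and cosmological constant model used in \cite{DS}, the correction today is
\[
\zeta=\sqrt{0.315\,(1+z)+0.685\,(1+z)^{-2}}.
\]
This is only $1.06$ at the redshift $z=2.4$ of their numerical example, but about $18$ at $z=1090$.

Spin optics derived from Maxwell's equations finds no helicity-dependent bending in a flat Robertson-Walker universe \cite[Appendix A]{TK}. To compare the two descriptions, recall that the worldline of a spinning body depends on the choice of centroid \cite{CHNZ,HO}. For comoving observers, the energy centroid is displaced from $x$ by $-\bd/\cE$; we define it as $x^c=\exp_x(-\bd/\cE)$. Let $e_2$ and $e_3$ be the last two basis vectors of $\mathbb R^4$. At the point $c(-\xi)$ we have $\bJ/s=c'(-\xi)+\beta\zeta e_2$. Hence $-\bd/\cE=\epsilon\zeta\,e^{\sigma M}e_3$, and
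\[
x^c=\cn(\epsilon\zeta)\,x+\sn(\epsilon\zeta)\,e^{\sigma M}e_3.
\]
By (\ref{expM}), the $e_2$-component of $e^{\sigma M}e_3$ is $-\omega(f_2+Kf_0)$. Together with (\ref{x23}) this gives
\begin{equation}
x^c_2=-\beta\zeta\,(hf_1+Kf_0)+O(\omega^{-3})=O(\omega^{-2}).
\label{centroid}
\end{equation}
The two centroids are mirror images, so they coincide to first order. The offset (\ref{amplitude}) separates two Tulczyjew worldlines that circle a common energy centroid in opposite senses. It is thus compatible with the result of spin optics.

\subsection{The lead over the light cone}

Let $\ell$ be the comoving distance from $x_e$ to $x(t)$, for $t\ge t_e$. The photon is outside the causal future of its emission exactly when its \emph{lead} $\ell-\eta$ is positive. By (\ref{first}), the lead is at most $O(\epsilon)$ while $\eta$ and $\xi$ stay bounded. The exact solution also controls unbounded times.

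\medskip
$\bullet$ \emph{Closed universes.} If $K>0$, then $\ell\le\pi/\sqrt K$, so only the times with $\eta<\pi/\sqrt K$ matter. Moreover $|\xi|<\pi/\sqrt K$ by (\ref{xisigma}). The estimate (\ref{first}) then shows that \emph{the lead is at most $O(\epsilon)$, uniformly in time and over all scale factors with a given $h_e$}.

\medskip
$\bullet$ \emph{Flat expanding universes.} By (\ref{flat}),
\begin{equation}
\eta^2\cos^2\alpha+(r-r_e)^2\le\ell^2\le\eta^2\cos^2\alpha+(r+r_e)^2.
\label{sandwich}
\end{equation}
Suppose $Q\le1$. Then $1/h\le1/h_e+\eta$, so $r\le r_e+\eta\sin\alpha$ and $\ell^2\le\eta^2+4\eta\,r_e\sin\alpha+4r_e^2$. Hence, \emph{for $Q\le1$, at all times and for every wavelength,}
\begin{equation}
\ell-\eta\le2r_e\min\Big(1,\ \sin\alpha+\frac{r_e}{\eta}\Big),\qquad
r_e\le\epsilon\sqrt{1+h_e^2/\omega^2}.
\label{lead}
\end{equation}
Since $\sin\alpha\le h_e\epsilon$, the bound is of second order in the wavelength at cosmological distances. By Friedman's equations, $Q\le1$ means that the total pressure is at most $\rho/3$. This holds for any mixture of dust, radiation and a positive cosmological constant. For these flat models, (\ref{lead}) proves the bound on superluminal propagation suggested in \cite{DS}.

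If $Q$ is a positive constant, then $1/h=1/h_e+Q\eta$ for all $\eta>0$, and (\ref{sandwich}) gives
\begin{equation}
\lim_{\eta\to\infty}\frac\ell\eta=\sqrt{1+(Q^2-1)\sin^2\alpha}.
\label{stiff}
\end{equation}
The lead is unbounded for every constant $Q>1$, so \emph{the threshold $Q=1$ is sharp}.

\medskip
$\bullet$ \emph{Open universes.} Let $K=-1$ and $h_e>1$, and let $Q$ be a positive constant. Then $\xi=Q\eta$, and $h$ decreases to $1$ as $\eta\to\infty$. Equation (\ref{char}) implies $(\Omega^2-\omega^2)(\Omega^2+1)=\kappa\Omega^2>0$. Thus $u=\omega/\Omega$ lies in $(0,1)$, and $\tilde K=-u^2$.

We have $\cosh\ell=x_0$, which is at most a constant times $e^{u\sigma+\xi}$ by (\ref{matrix}) and (\ref{expM}). For a lower bound we use $x_0\ge|x_3|$ and (\ref{x23}). Here $\zeta\ge e^\xi$ by (\ref{zetaxi}), and
\[
(\Omega^2+u^2)(hf_0-f_1)=\frac hu\sinh u\sigma-\cosh u\sigma+O(1)
\ge\frac12\Big(\frac1u-1\Big)e^{u\sigma}+O(1).
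\]
The two bounds give $\ell=u\sigma+\xi+O(1)$ as $\eta\to\infty$, so
\begin{equation}
\lim_{\eta\to\infty}\frac\ell\eta=u\,(1+Q)+Q.
\label{open}
\end{equation}
At short wavelengths $u$ is close to $1$, and this limit is close to $1+2Q$. \emph{In an open dust universe, where $Q=1/2$, such a photon ends up almost twice as far from its source as the light front.} Note that (\ref{stiff}) and (\ref{open}) describe $t\to\infty$ at fixed wavelength. They do not conflict with (\ref{first}), where the limits are taken in the other order.

\section{Conclusion}

In a Robertson-Walker background, the Souriau-Saturnini equations split into two commuting flows and are solved by (\ref{main}). The position of the photon depends on the expansion history only through the elapsed conformal time and the initial and final values of $da/dt$. The same Killing field reduces the massive problem to the quadratures (\ref{AB}).

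The solution confirms the helix discovered in \cite{DS}, with its center and its period. It corrects the radius, so that the amplitude of the birefringence is governed by the energy density at emission. It also shows that the superluminal velocity produces a lead of at most the order of a wavelength in the standard model, while in other cosmologies the lead grows without bound.

These are statements about the pole-dipole equations with the Tulczyjew condition, which have not been derived from Maxwell's theory. A Maxwell field cannot leave the light cone. Equations (\ref{stiff}) and (\ref{open}) therefore show that the model cannot track a light pulse to within a few wavelengths, for all times, in all Robertson-Walker spacetimes. Where the model does stay near the cone, (\ref{centroid}) shows that a measurement of the energy centroid would not see the first-order offset. Whether another observable does see it remains open.

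\appendix
\section{Appendix: Proof of Eqs (\ref{transport})--(\ref{v}), (\ref{massive}) and (\ref{first})}\label{App}

1) We check that $V=U$ preserves the constraints. Write $F=R(S)$. Since $SP=0$, the map $S$ has rank two, and so $SFS=\half\Tr(SF)\,S=2(\nu-m^2)S$. It follows that $SFU=m^2SFP$. We also have $\overline PU=\nu m^2$. Therefore
\[
\nabla_U(SP)=P\,(\overline PU)-m^2U-\half SFU=m^2\big(\nu P-U-\half SFP\big)=0.
\]
The derivative of $P^2$ is $-\overline PFU=-\nu\overline PFP+\half\overline PFSFP$, which vanishes because $F$ and $FSF$ are skewsymmetric. The derivative of $\Tr(S^2)$ vanishes by (\ref{MPD}) and $SP=0$.

\medskip
2) With $\eta$ as parameter, the frame components of $V$ are $a\,(\bv,1)$. The spacetime covariant derivative acts on vectors as $d/d\eta+hL$ and on linear maps as $d/d\eta+h[L,\cdot\,]$, where $L$ is the boost generator below. The curvature acts by a scalar on each of the two blocks of $S$ (cf.\ Section 3.1 of \cite{DS}):
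\begin{equation}
L=\begin{pmatrix}0&\bv\\ \bv^T&0\end{pmatrix},\qquad
R(S)=-\frac2{a^2}\begin{pmatrix}(K+h^2)\,j(\bs)&-\dot h\,\bd\\-\dot h\,\bd^T&0\end{pmatrix}.
\label{RS}
\end{equation}
Since $\dot a=ah$, the spatial part of the first equation in (\ref{MPD}), multiplied by $a$, is (\ref{dk}). The two blocks of the second equation are
\[
\dot\bs+h\,\bv\times\bd=\bk\times\bv,\qquad
\dot\bd+h\,\bs\times\bv=\cE\bv-\bk.
\]
The first block is $\dot\bs=\bpi\times\bv$. Substituting the second block and (\ref{dk}) in $\dot\bpi=\dot\bk+\dot h\,\bd+h\dot\bd$ gives $\dot\bpi=K\bs\times\bv$. This proves (\ref{transport}).

\medskip
3) From (\ref{PS}), (\ref{con3}) and (\ref{RS}) we find
\[
R(S)P=-\frac{2W\cE}{a^3}\begin{pmatrix}\bd\\0\end{pmatrix},\qquad
S\begin{pmatrix}\bd\\0\end{pmatrix}=\begin{pmatrix}\bs\times\bd\\-\nm\bd^2\end{pmatrix},\qquad
a^2\nu=\mu+W\nm\bd^2.
\]
Using $\cE\,\bs\times\bd=C\bs-(s^2+\nm\bd^2)\bk$, we get
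\[
a^3U=\begin{pmatrix}(\mu-s^2W)\,\bk+WC\,\bs\\ \mu\,\cE\end{pmatrix},
\]
which is (\ref{v}).

\medskip
4) We prove (\ref{massive}) and (\ref{radial}). Let $\mathbf N=\bJ\times\bPi/\nm{\bJ\times\bPi}$, on the open set where the denominator is not zero. Because $\bJ$ and $\bPi$ commute, the isometries $\Psi_t=\exp(A\bPi+B\bJ)$ preserve $\bJ$, $\bPi$ and $\mathbf N$. The curve $\tilde x(t)=\Psi_t^{-1}(x(t))$ has velocity $d\Psi_t^{-1}(\bv-\dot A\bpi-\dot B\bs)$, which is parallel to $\mathbf N(\tilde x)$. It therefore stays on the integral curve of $\mathbf N$ through $x_e$.

Let $\bu=c_\perp'$. By (\ref{Killing}), $\bJ\cdot\bu$ and $\bPi\cdot\bu$ are constant along $c_\perp$, and they vanish at $x_e$. So the integral curve is $c_\perp$, restricted to the largest interval around $0$ on which $\bJ\times\bPi\ne0$. This proves (\ref{massive}) for some continuous $l(t)$ in that interval.

Along $c_\perp$, (\ref{Killing}) gives $\nabla_\bu\nabla_\bu\bJ=-K\bJ$. In a parallel frame we then have
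\[
\bJ(c_\perp(l))=\cn l\;\bs_e+\sn l\;\bpi_e\times\bu.
\]
The squared norm of this vector is the left-hand side of (\ref{radial}). It equals $\nm{\bJ(x(t))}^2=\nm{\bs(t)}^2$, which is the right-hand side by (\ref{scalars}). Its derivative in $l$ is $2\nm{\bJ\times\bPi}>0$ on the interval above, so (\ref{radial}) determines $l(t)$.

\medskip
5) We prove (\ref{first}). By (\ref{zetaxi}), $\zeta$ and $h\zeta$ are bounded when $\xi$ is. From (\ref{Omega}) we have $\Omega=\omega+O(\omega^{-1})$ and $\tilde K=K+O(\omega^{-2})$. For bounded $\sigma$ this gives
\begin{align*}
f_0&=\omega^{-2}\sn\sigma+O(\omega^{-3}),\\
f_1&=\omega^{-2}(\cn\sigma-\cos\omega\sigma)+O(\omega^{-3}),\\
f_2&=\omega^{-1}\sin\omega\sigma+O(\omega^{-2}).
\end{align*}
The addition formulas and (\ref{zetaxi}) give $\zeta\cn\sigma-h\zeta\sn\sigma=\cn\eta-h_e\sn\eta$. Substitution in (\ref{x23}) yields the last two lines of (\ref{first}).

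At fixed $\xi$, the first two rows of $M$ give
\[
\partial_\sigma x_0=-Kx_1-K\beta x_2,\qquad \partial_\sigma x_1=x_0+h_e\beta x_2.
\]
Without the terms in $x_2$, the solution with initial value $(\cn\xi,-\sn\xi)$ is $(\cn(\sigma-\xi),\sn(\sigma-\xi))=(\cn\eta,\sn\eta)$. By variation of constants, the correction is an integral over a bounded interval of $x_2=\epsilon\zeta\sin\omega\sigma+O(\omega^{-2})$ against a smooth kernel independent of $\omega$. One integration by parts shows that it is $O(\omega^{-2})$, which completes the proof.

\end{document}
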